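# Stable hollow cylindrical droplets as ground states of a dipolar condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar Bose-Einstein condensate that is free along the polarization axis, and held transversely by a harmonic trap with a central Gaussian hill, can form a hollow cylindrical droplet. This droplet was found numerically as an excited state that breaks up after about 10 ms. We prove that, in the same model and with the same trap and interactions, the ground state is a hollow cylinder once the number $N$ of molecules is large enough. Apart from two end caps, whose population is bounded independently of $N$, every ground state is uniformly close to a single axially symmetric tube. We also give an explicit criterion under which every ground state is exactly axially symmetric for all $N$. In the same trap, at dipolar length $2000a_0$, it gives hollow ground states for all scattering lengths $1500a_0\le a<2000a_0$. In both regimes the droplets are stable for all times.

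## 1. Introduction

A Bose-Einstein condensate in which the dipolar attraction exceeds the contact repulsion can bind itself into a droplet, as first observed with dysprosium atoms [1]. Such droplets are described by the Gross-Pitaevskii (GP) equation with a repulsive Lee-Huang-Yang (LHY) term [2]. The condensation of NaCs molecules [3] has opened the way to much larger dipolar lengths, and has raised the question of which other shapes a droplet can take.

States of ring topology have been computed in condensates trapped in all three directions, both in toroidal [4,5] and in harmonic [6] traps. Dipolar forces tend to break their axial symmetry [4], and self-bound droplets with a vortex along the polarization axis are unstable [7].

Adhikari [8] found hollow cylindrical droplets with neither vorticity nor an axial trap. For $N\le10^4$ they lie above the one-droplet and two-droplet states in energy, and a small perturbation destroys them after about 10 ms. In a trap of the same type, Sanjay, Saravana Veni and Malomed [9] recently found by imaginary-time propagation that a zero-vorticity state consists of four sub-droplets at small $N$ and becomes a hollow cylinder when the LHY repulsion dominates. Such computations compare finitely many states and follow them for finite times.

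In this paper we compare the hollow cylinder with all states of the model of Ref. [8]. We prove the following results.

- Ground states exist for every $N$ exactly when the dipolar length $a_{\rm dd}$ exceeds the scattering length $a$. Their energy per molecule is $\mu_*+2\tau/N+o(1/N)$, with $\mu_*$ given by a two-dimensional problem (Theorem 1).
- At large $N$ every ground state is one uniform tube with two end caps. For the parameters of Ref. [8], the density in its wall is more than 70 times that on its axis (Theorem 2).
- Under an explicit condition on the interactions, every ground state is exactly axially symmetric and hollow for every $N$ (Theorem 3).
- These droplets are stable for all times, with bounds on their break-up that are uniform in $N$ (Theorem 4).

Several earlier ideas are used. Pal, Baillie and Blakie [10] exploited the fact that the dipolar interaction of an infinite uniform filament is local, assuming axial symmetry. Our existence proof follows the standard concentration-compactness scheme, applied to free dipolar droplets in Ref. [11] and to partial confinement in Ref. [12]. Reflections were used for nonlocal energies by Lopes and Mariş [13], and the angular identity in Theorem 3 is the one behind the logarithmic Sobolev inequality on the circle [14]. For attractive two-dimensional condensates in a ring trap, symmetry at weak coupling and symmetry breaking near collapse were proved in Ref. [15].

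Section 2 describes the model, Sec. 3 contains the results and their proofs, and Sec. 4 gives a summary and the limitations.

## 2. Improved mean-field model

We use the dimensionless variables of Ref. [8] and cylindrical coordinates $(\rho,\phi,z)$. The density $n=|\Psi|^2$ is normalized to $N$, and $\|\cdot\|$ denotes the $L^2$ norm. The total energy is

$$
\mathcal E[\Psi]=\int\Big[\tfrac12|\nabla\Psi|^2+Vn+2\pi an^2+\tfrac25\gamma n^{5/2}\Big]d\mathbf r+\tfrac32a_{\rm dd}\iint\frac{1-3\cos^2\vartheta}{|\mathbf r-\mathbf r'|^3}\,n(\mathbf r)n(\mathbf r')\,d\mathbf r\,d\mathbf r' ,
$$

where $\vartheta$ is the angle between $\mathbf r-\mathbf r'$ and the $z$ axis. The trap and the LHY coefficient [16] are

$$
V=\tfrac12\omega^2\rho^2+V_0e^{-\rho^2/\delta^2},\qquad
\gamma=\frac{128\sqrt\pi}{3}\int_0^1\big[a+a_{\rm dd}(3\xi^2-1)\big]_+^{5/2}d\xi , \tag{1}
$$

with $\omega,\delta,a,a_{\rm dd}>0$ and $V_0\ge0$. The positive part in Eq. (1) is the real-part prescription of Ref. [8].

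States belong to $\Sigma=\{\Psi\in H^1(\mathbb R^3):\rho\Psi\in L^2\}$ and evolve by ${\rm i}\partial_t\Psi=\delta\mathcal E/\delta\Psi^*$. Let $\mathcal E_N$ be the infimum of $\mathcal E$ over all states with $N$ molecules, with no symmetry imposed. A *ground state* is a state that attains it.

The dipolar kernel has Fourier transform $\frac{4\pi}3(3k_z^2/k^2-1)$. This gives the usual splitting [17]

$$
\mathcal E[\Psi]=\int\big[\tfrac12|\nabla\Psi|^2+Vn+W(|\Psi|)\big]d\mathbf r+D[n],\qquad
D[n]=6\pi a_{\rm dd}\int\frac{k_z^2}{k^2}|\hat n|^2\frac{d\mathbf k}{(2\pi)^3}\ge0 ,
$$

where $W(u)=-\frac g2u^4+\frac25\gamma u^5$ and $g=4\pi(a_{\rm dd}-a)$. Unless stated otherwise, $g>0$. The density and the binding energy per molecule of the bulk liquid are

$$
n_0=(5g/6\gamma)^2,\qquad B=gn_0/6 .
$$

Put $f(u)=-gu^2+\gamma u^3$. With $\theta=u/\sqrt{n_0}$ we have $W=Bu^2(2\theta^3-3\theta^2)$ and $f=B(5\theta^3-6\theta^2)$. Minimizing over $\theta\ge0$ gives

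$$
W\ge-Bu^2,\qquad f\ge-\tfrac{32}{25}B,\qquad uf'\ge-\tfrac{256}{225}B,\qquad f+uf'\ge-\tfrac{54}{25}B . \tag{2}
$$

Let $\mu_0$ be the lowest eigenvalue of the planar operator $H_0=-\frac12\nabla_\perp^2+V$. For planar functions $u$ in the form domain of $H_0$ define

$$
\mu_*=\inf_{u\ne0}\frac{\langle u,H_0u\rangle+\int W(|u|)}{\|u\|^2},\qquad
F[u]=\langle u,(H_0-\mu_*)u\rangle+\int W(|u|)\ge0 . \tag{3}
$$

The line density $\|u\|^2$ is not fixed here. A nonnegative minimizer of the quotient is called a *profile*, and $\mathcal P$ is the set of profiles. We write $d(u)$ for the $L^2$ distance from $|u|$ to $\mathcal P$.

The excess energy of a three-dimensional state is a sum of nonnegative terms:

$$
\mathcal E[\Psi]-\mu_*N=\tfrac12\|\partial_z\Psi\|^2+\int F[\Psi(\cdot,z)]\,dz+D[n]. \tag{4}
$$

Its infimum is $X(N)=\mathcal E_N-\mu_*N$.

## 3. Analytical results

### Cross section of a long droplet

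We first show that the optimal cross section is axially symmetric at any interaction strength. For a planar function $u$, let $u^\phi$ be the radial function that equals $u$ on the ray of angle $\phi$. In polar coordinates,

$$
F[u]=\frac1{2\pi}\int_0^{2\pi}F[u^\phi]\,d\phi+\int\frac{|\partial_\phi u|^2}{2\rho^2}\ \ge\ \int\frac{|\partial_\phi u|^2}{2\rho^2}. \tag{5}
$$

The inequality holds because $F\ge0$ at every line density.

**Lemma 1.** *(a) $\mu_0-B\le\mu_*<\mu_0$. The set $\mathcal P$ is finite and nonempty, and each profile is smooth, positive and radial.*

*(b) For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $F[u]\ge c_\varepsilon\|u\|^2$ whenever $d(u)\ge\varepsilon$.*

*(c) Let $\frac12\omega^2R^2\ge\mu_*+B$. A profile $u$ with $\nu=\|u\|^2$ satisfies, for $\theta\ge0$,*

$$
\int u^4\le n_0\nu,\qquad F[\theta u]\le B\nu\,\theta^2(1-\theta)^2(1+2\theta),\qquad \nu\le\tfrac{9\pi}4n_0R^2 .
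$$

*Proof.* The lower bound on $\mu_*$ follows from Eq. (2). A small multiple of the lowest eigenfunction of $H_0$ gives $\mu_*<\mu_0$.

Replacing $u$ by $|u|$ does not raise the quotient. Write a nonnegative minimizing sequence as $\sqrt{\nu_j}\,v_j$ with $\|v_j\|=1$. The quotient is

$$
\langle v_j,H_0v_j\rangle-\tfrac g2\nu_j\int v_j^4+\tfrac25\gamma\nu_j^{3/2}\int v_j^5 .
$$

Its first term is bounded, by Eq. (2), so a subsequence of $v_j$ converges in $L^p$ for $2\le p<\infty$. If $\nu_j\to\infty$ the quotient diverges, and if $\nu_j\to0$ its limit is at least $\mu_0$. Hence every minimizing sequence has a subsequence converging to a profile. The convergence holds in the form norm, because the quotients converge. This proves (b), and shows that $\mathcal P$ is nonempty and compact.

A profile solves

$$
G(u)\equiv(H_0-\mu_*)u-gu^3+\gamma u^4=0, \tag{6}
$$

so it is smooth and positive. It is radial by Eq. (5).

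Suppose that $\mathcal P$ is infinite, and let $u$ be an accumulation point of largest norm. The Schrödinger operator $G'(u)$ has discrete spectrum, and it is nonnegative because $u$ minimizes $F$. It is not invertible, so its kernel is spanned by one positive function $\zeta$.

Since $G$ is polynomial, the Lyapunov-Schmidt reduction turns Eq. (6) near $u$ into one analytic equation in one real variable. Its zeros accumulate, so it holds identically. There is therefore a curve of solutions $u_\alpha=u+\alpha\zeta+O(\alpha^2)$.

Each $u_\alpha$ is a zero mode of $H_0-\mu_*+f(u_\alpha)$, whose second eigenvalue is positive at $\alpha=0$ and hence for small $\alpha$. Thus $u_\alpha$ is the lowest mode and is positive. Also $dF[u_\alpha]/d\alpha=0$, so $u_\alpha\in\mathcal P$. For small $\alpha>0$ these are accumulation points of larger norm than $u$, a contradiction.

For (c), put $I=\int u^4$ and $J=\int u^5$. The polynomial $F[\theta u]$ has a double zero at $\theta=1$. This forces

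$$
J=\sqrt{n_0}\,I,\qquad F[\theta u]=\tfrac16gI\,\theta^2(1-\theta)^2(1+2\theta).
$$

Hölder's inequality $I^3\le J^2\nu$ now gives $I\le n_0\nu$, and with it the second bound. From $F[u]=0$ and Eq. (2) we get $\int\rho^2u^2\le R^2\nu$. Therefore

$$
2R^2\nu\le\int(3R^2-\rho^2)_+u^2\le(9\pi R^6\,n_0\nu)^{1/2},
$$

which is the third bound. ∎

### Energy of the droplets

To localize the long-range term we write

$$
D[n]=6\pi a_{\rm dd}\min\{\|\mathbf A\|^2:\nabla\cdot\mathbf A=\partial_zn\}.
$$

The minimum is attained at $\hat{\mathbf A}=\mathbf k\,k_z\hat n/k^2$. With this field, the excess energy (4) is the integral over $z$ of

$$
q(z)=\tfrac12\|\partial_z\Psi(\cdot,z)\|^2+F[\Psi(\cdot,z)]+6\pi a_{\rm dd}\|\mathbf A(\cdot,z)\|^2\ge0 .
$$

**Lemma 2.** *If a state has $M>0$ molecules on one side of a plane $z=z_0$, the integral of $q$ over that side is at least $\frac12X(2M)$.*

*Proof.* We may take the side $z>0$. The reflected state $\Psi(\cdot,|z|)$ has $2M$ molecules. The field $\mathbf C=\mathbf A-n\hat{\mathbf z}$ is divergence free. Extend it from $z>0$ to a field $\mathbf C^+$ whose $z$ component is even and whose transverse components are odd. For a test function $\varphi$,

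$$
\int\mathbf C^+\cdot\nabla\varphi=\int_{z>0}\mathbf C\cdot\nabla\big[\varphi(\cdot,z)-\varphi(\cdot,-z)\big]=0 ,
$$

because the bracket vanishes at $z=0$ and extends by zero to an $H^1$ function. Hence the same extension of $\mathbf A$ is admissible for the reflected density. The excess energy of the reflected state is then at most $2\int_0^\infty q\,dz$. ∎

**Theorem 1.** *If $a_{\rm dd}\le a$, there is no ground state. If $a_{\rm dd}>a$, a ground state exists for every $N>0$, and $X(N)$ is positive, nondecreasing, concave and bounded. For $R$ as in Lemma 1, any $\bar\nu\ge\frac{9\pi}4n_0R^2$ and any $\ell>0$,*

$$
X(N)\le X_0\equiv\bar\nu\Big(\frac1\ell+\frac{2B\ell}{15}\Big)+\frac{4a_{\rm dd}\bar\nu^2}{\ell}\Big[2+\ln\Big(1+\frac{\ell^2}{\pi^2R^2}\Big)\Big]. \tag{7}
$$

*In particular $\mathcal E_N/N=\mu_*+2\tau/N+o(1/N)$, where $\tau=\frac12\lim_{N\to\infty}X(N)>0$ is the energy of one end.*

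*Proof. Monotonicity and concavity.* Apply Lemma 2 to the outermost $M\le N/2$ molecules at each end of an arbitrary state. This gives $X(N)\ge X(2M)$. Applying it to both sides of a single plane gives $X(N)\ge\frac12X(2M)+\frac12X(2N-2M)$. A monotone midpoint-concave function is concave.

*Upper bound.* By monotonicity it suffices to treat large $N$. Take $\Psi=\theta(z)u(\rho)$ with $u\in\mathcal P$. The function $\theta$ equals 1 on an interval whose length fixes $N$, and falls linearly to 0 over a length $\ell$ at each end. By Lemma 1(c), the first two terms of Eq. (4) are at most $\bar\nu/\ell$ and $2B\bar\nu\ell/15$.

The term $D$ is a Coulomb energy of the charge $\partial_zn$. The two ends carry opposite signs, so their mutual energy is negative and may be dropped. One end contributes

$$
6\pi a_{\rm dd}\int\frac{dk_z}{2\pi}|\hat p(k_z)|^2\int\frac{d\mathbf k_\perp}{(2\pi)^2}\frac{|\widehat{u^2}(\mathbf k_\perp)|^2}{k_\perp^2+k_z^2},
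$$

where $p(z)=2z/\ell^2$ on $[0,\ell]$. We have $|\widehat{u^2}|\le\bar\nu$ and $\|u^2\|^2\le n_0\bar\nu$, and also $|\hat p|\le1$ and $\|p\|^2=4/(3\ell)$.

The kernel decreases in both variables. By Plancherel's theorem and the bathtub principle [18], we obtain an upper bound by taking $|\widehat{u^2}|=\bar\nu$ for $k_\perp\le K=4/(3R)$, $|\hat p|=1$ for $|k_z|\le k_1=4\pi/(3\ell)$, and both zero elsewhere. This bound is

$$
\tfrac32a_{\rm dd}\bar\nu^2\int_{-k_1}^{k_1}\frac{dk_z}{2\pi}\ln\Big(1+\frac{K^2}{k_z^2}\Big)\le\frac{2a_{\rm dd}\bar\nu^2}{\ell}\Big[2+\ln\Big(1+\frac{K^2}{k_1^2}\Big)\Big].
$$

Adding the two ends proves Eq. (7).

*Binding.* Multiply the lowest eigenfunction of $H_0$ by a Gaussian in $z$ of width $L$, and normalize to $N$. As $L\to\infty$, the axial kinetic energy is $O(L^{-2})$, the LHY energy is $O(L^{-3/2})$, and $D=o(L^{-1})$ by dominated convergence. The energy is thus $\mu_0N-Cg/L+o(1/L)$ with $C>0$. If $g\le0$, every state has $\mathcal E>\mu_0N$, so the infimum $\mu_0N$ is not attained. If $g>0$, then $\mathcal E_N<\mu_0N$.

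Stretching a state along $z$ by a factor $\lambda>1$ multiplies its particle number by $\lambda$ and lowers its axial kinetic energy. It multiplies the other local terms by $\lambda$, and $D$ by at most $\lambda$. Consequently

$$
\mathcal E[\Psi]>\frac MN\,\mathcal E_N\qquad\text{if }0<M=\|\Psi\|^2<N. \tag{8}
$$

*Existence.* A minimizing sequence $\Psi_j$ is bounded in $\Sigma$ by Eq. (2). Moreover $\frac g2\int|\Psi_j|^4\ge\mu_0N-\mathcal E[\Psi_j]$ stays away from zero. By Lions' lemma [19], there are unit balls in which the mass of $\Psi_j$ is bounded below, and the trap keeps these balls at a bounded distance from the axis. After translations in $z$, a subsequence has a weak limit $\Psi$ with $M=\|\Psi\|^2>0$.

Put $r_j=\Psi_j-\Psi$. Then $\mathcal E[\Psi_j]=\mathcal E[\Psi]+\mathcal E[r_j]+o(1)$. For the local terms this follows from weak convergence and the Brezis-Lieb lemma [18]. For $D$ it holds because $\Psi^*r_j\to0$ strongly and $|r_j|^2\to0$ weakly in $L^2$.

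If $M<N$, Eq. (8) applied to $\Psi$ and $r_j$ gives $\mathcal E_N>\mathcal E_N$. So $M=N$ and $\limsup\mathcal E[r_j]\le0$, and Eq. (2) gives $r_j\to0$ in $\Sigma$. Thus $\Psi$ is a ground state. Finally $X(N)>0$ because $\partial_z\Psi\ne0$. ∎

A ground state solves the stationary equation

$$
H\Psi=0,\qquad H=-\tfrac12\nabla^2+V+f(|\Psi|)+\Phi-\mu,\qquad \hat\Phi=12\pi a_{\rm dd}\frac{k_z^2}{k^2}\hat n . \tag{9}
$$

By standard elliptic and Agmon estimates, $\Psi$ and $\Phi$ are bounded and $e^{\rho}\Psi$, $e^\rho\nabla\Psi$, $e^\rho\nabla\nabla\Psi$ are square integrable. Since $|\Psi|$ is also a ground state, $\Psi$ is a constant phase times a smooth positive function. From now on we take $\Psi>0$.

We shall need two bounds that are uniform in $N$:

$$
\mu_*\le\mu<\mu_0,\qquad\|\Phi\|^2\le24\pi a_{\rm dd}D[n]\le24\pi a_{\rm dd}X_0 . \tag{10}
$$

The second follows from $k_z^2\le k^2$ and Eq. (4). For the first, note that $\mathcal E[\sqrt\lambda\,\Psi]$ has derivative $\mu N$ at $\lambda=1$. For $\lambda>1$ it is at least $\mathcal E_N+(\lambda-1)\mu_*N$, because $X$ is nondecreasing. For $\lambda<1$ it exceeds $\lambda\mathcal E_N$, by Eq. (8). Hence $\mu_*\le\mu\le\mathcal E_N/N<\mu_0$.

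### Parameters

The trap of Ref. [8], which we call the *reference trap*, has $\omega=0.3$, $V_0=10$ and $\delta=1$. The unit of length is $0.5\ \mu$m, and for NaCs the unit of energy is $h\times260$ Hz.

For $v=\rho^2e^{-\rho^2/6}$, elementary integration gives

$$
\frac{\langle v,H_0v\rangle}{\|v\|^2}=\frac16+0.405+\frac{10}{64}<0.728,\qquad
S\equiv\frac{(\int v^4)^3}{(\int v^5)^2\int v^2}=\frac{[24\,(3/2)^5]^3}{54\,[120\,(6/5)^6]^2}>0.873 .
$$

Optimizing the amplitude of $v$ in Eq. (3) makes the interaction term equal to $-SB$. In the reference trap, therefore,

$$
\mu_0<0.728,\qquad\mu_*<0.728-0.873B . \tag{11}
$$

Take $a_{\rm dd}=2000a_0=0.21167$ as in Ref. [8], where $a_0$ is the Bohr radius. The integral in Eq. (1) is elementary. At $a=100a_0$, the value used in Ref. [8], one finds $(g,\gamma)=(2.5269,\,1.0033)$. At $a=1500a_0$ one finds $(0.6650,\,2.930)$. As $a$ grows, $g$ decreases and $\gamma$ increases, so $B$ and $n_0$ decrease. Equations (7) and (11) then give the following values.

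| Range of $a/a_0$ | $B\le$ | $n_0\le$ | $R^2$ | $\bar\nu$ | $\ell$ | $X_0<$ |
|---|---|---|---|---|---|---|
| $[100,\,2000)$ | 1.86 | 4.406 | 21.5 | 670 | 130 | $4.1\times10^4$ |
| $[1500,\,2000)$ | 0.004 | 0.0358 | 16.2 | 4.1 | 200 | 1 |

### Density profile at large $N$

Given a ground state and $M<N/2$, let $z_-<z_+$ be the planes that leave exactly $M$ molecules at each end.

**Theorem 2.** *Let $a_{\rm dd}>a$. For any $\varepsilon>0$ and $\rho_1>0$ there is an $M$, independent of $N$, with the following property. For every ground state with $N\ge3M$ there is a profile $u$ such that*

$$
\|\Psi(\cdot,z)-u\|<\varepsilon,\qquad\sup_{\rho\le\rho_1}|\Psi(\cdot,z)-u|<\varepsilon\qquad\text{for all }z\in[z_-,z_+]. \tag{12}
$$

*In the reference trap with $B\le1.86$, every profile increases on $0\le\rho\le\sqrt2$, and $M$ can be chosen so that*

$$
n(\sqrt2,\phi,z)>70\,n(0,\phi,z)\qquad\text{for all }\phi\text{ and all }z\in[z_-,z_+]. \tag{13}
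$$

The last statement covers the parameters of Ref. [8]. It also covers dysprosium with $a_{\rm dd}=130.8a_0$ and $a=100a_0$, in the same unit of length. Indeed $B\propto a_{\rm dd}^{-2}$ at fixed $a/a_{\rm dd}$, so the second row of the table gives $B<0.94$. A very large dipolar length is thus not required.

*Proof.* Lemma 2, applied to both ends, gives

$$
\int_{z_-}^{z_+}q\,dz\le X(N)-X(2M)\le2\tau-X(2M). \tag{14}
$$

The right side is independent of $N$ and tends to zero as $M\to\infty$.

Let $\nu_1$ be the smallest line density of a profile. We may assume that $\varepsilon$ is smaller than $\frac12\sqrt{\nu_1}$ and than half the distance between any two distinct profiles. The function $d(z)=d(\Psi(\cdot,z))$ is absolutely continuous, with $|d'|\le\|\partial_z\Psi(\cdot,z)\|$.

If $d\ge\varepsilon/2$ throughout $[z_-,z_+]$, Lemma 1(b) makes the left side of Eq. (14) at least $c_{\varepsilon/2}M$. So for large $M$ some cross section has $d<\varepsilon/2$.

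Where $\varepsilon/2\le d\le\varepsilon$ we have $F\ge c_{\varepsilon/2}\nu_1/4$. Since $q\ge\sqrt{2F}\,|d'|$, a passage from $d=\varepsilon/2$ to $d=\varepsilon$ costs at least $\frac\varepsilon2(c_{\varepsilon/2}\nu_1/2)^{1/2}$. Equation (14) excludes this for large $M$. Hence $d<\varepsilon$ on all of $[z_-,z_+]$, and by continuity the nearest profile does not depend on $z$. This proves the first bound in Eq. (12) for all large $M$.

Now apply this bound with $M/2$ in place of $M$. The line density is bounded on the resulting larger interval, so for large $M$ that interval extends at least a unit distance beyond $z_\pm$. On each slab $|z-z_0|<1$ with $z_0\in[z_-,z_+]$, both the mass and $\int q$ are then bounded. By Eq. (2), so are the $H^1$ and $L^6$ norms of $\Psi$.

With Eq. (10), the potential in Eq. (9) is therefore bounded in $L^2$ on the part $\rho<\rho_1+1$ of the slab. Interior elliptic estimates bound $\Psi$ first in $W^{2,3/2}$, hence in every $L^p$ with $p<\infty$, and then in $W^{2,7/4}\subset C^{0,2/7}$. These bounds do not depend on $N$, $M$ or $z_0$. Under a uniform Hölder bound, a small $L^2$ distance on a disk implies a small uniform distance. Using the first bound in Eq. (12) with a smaller $\varepsilon$ thus gives the second.

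For the reference trap put $s=\rho^2$. By Eq. (11), $\mu_*+\frac{32}{25}B<0.728+0.407B<1.5$. Equations (2) and (6) then give

$$
\nabla_\perp^2u\ge(20e^{-s}-3)\,u .
$$

The comparison function $w=\exp[\frac52(1-e^{-s})]$ satisfies $\nabla_\perp^2w=[10(1-s)+25se^{-s}]e^{-s}w$. For $0\le s\le2$,

$$
\big[10(1-s)+3e^s\big]+25se^{-s}<20 .
$$

To check this, use the intervals $[0,0.4]$, $[0.4,1.8]$ and $[1.8,2]$. On them the convex bracket is at most 13, 10.5 and 12.2, and the last term is at most 6.8, 9.2 and 7.5.

It follows that $[\rho(wu'-uw')]'\ge0$, so $u/w$ is nondecreasing for $\rho\le\sqrt2$. Hence $u$ increases there, and

$$
u^2(\sqrt2)/u^2(0)\ge\exp[5(1-e^{-2})]>75 .
$$

Since $\mathcal P$ is finite and $u(0)>0$, Eq. (12) with small $\varepsilon$ gives Eq. (13). ∎

### Exact axial symmetry for all $N$

Theorem 2 allows the end caps to break axial symmetry, and it says nothing about short droplets. Both restrictions disappear when the binding energy is small compared with the rotational energy of the ring. Put

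$$
\Lambda=288\,a_{\rm dd}^2X_0^2/\pi^2 .
$$

**Theorem 3.** *(a) Let $a_{\rm dd}>a$ and*

$$
\tfrac{1024}{225}\,B\,\big(\mu_0+\tfrac{54}{25}B+\Lambda\big)<\omega^2 . \tag{15}
$$

*Then every ground state is axially symmetric, for every $N>0$.*

*(b) In the reference trap, Eq. (15) holds if $B\le0.004$ and $\Lambda\le1.31$. Every ground state is then hollow at every height $z_0$, in the following sense. The function*

$$
\sigma(s)=(10e^{-s}-2.2-4.5s)\,e^{-3s}
$$

*changes sign once, at $s_1=\rho_c^2$ with $\rho_c\approx0.81$. With the weight $|\sigma(\rho^2)|e^{-|z-z_0|}$, the mean density over $\rho<\rho_c$ is less than one tenth of the mean density over $\rho>\rho_c$.*

By the table, part (b) applies for $a_{\rm dd}=2000a_0$ and all $1500a_0\le a<2000a_0$. In particular it covers the numbers $N=2000$ to $8000$ studied in Ref. [8], with only the scattering length changed.

It also applies to any fixed $a_{\rm dd}>a$ if the reference trap is replaced by $\lambda^2V(\lambda\rho)$ with $\lambda$ large. In the units of that trap, $a$ and $a_{\rm dd}$ are multiplied by $\lambda$. Then $B\propto\lambda^{-2}$ and $n_0\propto\lambda^{-3}$, and Eq. (7) with fixed $R$ and $\ell$ gives $a_{\rm dd}X_0=O(\lambda^{-2})$.

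*Proof.* Let $\|\chi\|=1$ and $y=\|\nabla\chi\|$. The sharp Sobolev inequality [18] is $y^2\ge S_3\|\chi\|_6^2$, with $S_3^3=27\pi^4/16$. Together with Hölder's inequality it gives $\int|\Phi|\chi^2\le\|\Phi\|S_3^{-3/4}y^{3/2}$. Minimizing over $y$ and using Eq. (10), we obtain

$$
-\tfrac12\nabla^2+\Phi\ \ge\ -\frac{\|\Phi\|^4}{2\pi^4}\ \ge\ -\Lambda . \tag{16}
$$

(a) Suppose that $\chi=\partial_\phi\Psi\neq0$. It belongs to $\Sigma$ by the decay stated after Eq. (9). Differentiate Eq. (9) in $\phi$, multiply by $\chi$ and integrate. The dipolar kernel commutes with rotations about the $z$ axis, so

$$
\langle\chi,H\chi\rangle+\int\Psi f'(\Psi)\chi^2=-D[\partial_\phi n]\le0 . \tag{17}
$$

Equations (2), (10), (16) and (17) give

$$
\tfrac12\omega^2\int\rho^2\chi^2\le\big(\mu_0+\tfrac{54}{25}B+\Lambda\big)\|\chi\|^2 . \tag{18}
$$

On the other hand, $\Psi$ is a positive zero mode of $H$. Therefore $\langle\chi,H\chi\rangle\ge\frac12\int\Psi^2|\nabla(\chi/\Psi)|^2$. This is an identity for compactly supported functions, and it extends to $\chi$ by Fatou's lemma. We keep only the angular derivative, denoted by a prime. On each circle, integration by parts and Wirtinger's inequality give

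$$
\oint\Big(\Psi''-\frac{\Psi'^2}{\Psi}\Big)^2d\phi=\oint\Big(\Psi''^2+\frac{\Psi'^4}{3\Psi^2}\Big)d\phi\ge\oint\Psi'^2\,d\phi .
$$

With Eqs. (2) and (17) this yields

$$
\int\frac{\chi^2}{2\rho^2}\le\langle\chi,H\chi\rangle\le\tfrac{256}{225}B\,\|\chi\|^2 . \tag{19}
$$

By the Cauchy-Schwarz inequality, $\|\chi\|^4\le\int\rho^2\chi^2\int\rho^{-2}\chi^2$. Equations (18) and (19) then contradict Eq. (15). Hence $\partial_\phi\Psi=0$.

(b) The left side of Eq. (15) is less than $0.038$, while $\omega^2=0.09$.

Let $\eta=\exp(-\frac32\rho^2-\frac12|z-z_0|)$. From $H\Psi=0$ and Eq. (16),

$$
\int\big(\tfrac92\rho^2+\tfrac18\big)\eta^2n=\langle\eta\Psi,H\eta\Psi\rangle\ge\int\big(V-\mu_0-\tfrac{32}{25}B-\Lambda\big)\eta^2n .
$$

Since $\frac18+\mu_0+\frac{32}{25}B+\Lambda<2.2$, we get $\int\sigma(\rho^2)e^{-|z-z_0|}n\,d\mathbf r\le0$. The ratio of the two means is therefore at most $\int_{s_1}^\infty|\sigma|\,ds\big/\int_0^{s_1}\sigma\,ds$.

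Here $0.65<s_1<0.66$, and

$$
\int_{s_1}^\infty|\sigma|\,ds=e^{-3s_1}\Big[\frac{2.2+4.5s_1}{12}+\frac12\Big]<0.133,\qquad\int_0^\infty\sigma\,ds=\frac{19}{15}.
$$

The ratio is less than $0.133/(0.133+19/15)<0.1$. ∎

### Dynamical stability

The nonlinearity is energy subcritical and the trap has bounded derivatives of order two and higher. The Cauchy problem is therefore well posed in $\Sigma$, with $N$ and $\mathcal E$ conserved [20]. Solutions are global by Eq. (2).

**Theorem 4.** *Let $a_{\rm dd}>a$.*

*(a) For every $N$, the set of ground states is orbitally stable. That is, a solution stays for all times within any prescribed $\Sigma$ distance of this set, provided it starts close enough to it.*

*(b) Let a solution have energy at most $N(\mu_*+\Delta)$. At every time, the fraction of its molecules with nonzero angular momentum about the axis is at most*

$$
\frac2\omega\sqrt{\Delta\,(\mu_*+B+\Delta)} . \tag{20}
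$$

*The fraction that lies in cross sections with $d(\Psi(\cdot,z,t))\ge\varepsilon$ is at most $\Delta/c_\varepsilon$.*

*Proof.* (a) We use the argument of Cazenave and Lions [21]. Suppose that initial data approach the set of ground states, while the solutions at times $t_j$ stay a fixed distance from it. By the conservation laws, the states at the times $t_j$, normalized to $N$, form a minimizing sequence. The proof of Theorem 1 shows that a subsequence converges in $\Sigma$ to a ground state after axial translations. This is a contradiction.

(b) Let $\Psi_1$ be $\Psi$ minus its angular average. Wirtinger's inequality and Eqs. (4) and (5) give $\int\rho^{-2}|\Psi_1|^2\le2N\Delta$. Equation (2) gives

$$
\int\rho^2|\Psi_1|^2\le\int\rho^2n\le2N(\mu_*+B+\Delta)/\omega^2 .
$$

The Cauchy-Schwarz inequality now bounds $\|\Psi_1\|^2/N$ by Eq. (20). The last statement follows from Eq. (4) and Lemma 1(b). ∎

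Part (b) is uniform in $N$, so it allows perturbations whose energy is proportional to $N$. These include sudden small changes of $\omega$ or $a$, the two kinds of test used in Ref. [8].

To see this, note that a ground state has $\Delta\le X_0/N$. The integrals of $\rho^2n$, $n^2$ and $n^{5/2}$ per molecule are bounded for ground states and for profiles, because $W\ge\frac15\gamma u^5-Cu^2$. A small change of $\omega$ or $a$ therefore changes both $\mathcal E/N$ and $\mu_*$ by a small amount, uniformly in $N$. For large $N$ and a sufficiently small quench, all but a small fraction of the molecules thus remain in nearly annular cross sections forever. By Galilean invariance, the same holds for a droplet moving along $z$.

## 4. Summary

We have proved that hollow cylindrical droplets are ground states of the axially free dipolar GP model with the LHY term, and that they are stable for all times. With the trap and interactions of Ref. [8], this holds for all sufficiently large $N$, up to two end caps of bounded population. The reason is that a long droplet is free to choose its line density. Its optimal cross section is then axially symmetric, by Eq. (5), and its ends cost only a bounded energy. With the scattering length raised to $1500a_0\le a<2000a_0$, the ground state is exactly axially symmetric and hollow for every $N$.

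The results have three limitations.

First, we have not located the crossover in $N$ at $a=100a_0$, and there is no conflict with the one-droplet ground state reported for $N\le10^4$ [8]. Our explicit estimate there is conservative. Equations (7) and (20) bound the asymmetric fraction of a ground state by $1350/\sqrt N$ for $N\ge1.2\times10^6$.

Second, the droplets of Theorem 3 in the reference trap are weakly bound, with $B$ at most about $h\times1$ Hz.

Third, all statements concern the model of Sec. 2. It treats quantum fluctuations locally and omits the changes to the intermolecular potential caused by microwave shielding.
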